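# Payoff noise stabilizes every sink equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertikopoulos and Moustakas proved that strict Nash equilibria are stochastically asymptotically stable under exponential learning with noisy payoffs. This was later extended to subgames closed under better replies. For nondegenerate noise that does not depend on a player's own strategy, we extend it to every set of pure profiles closed under better replies, in every finite game and at every noise level. It follows that minimal stable sets correspond one-to-one to sink equilibria. Both statements are false without noise. We also prove a global result: almost surely, play converges to the faces of dimension at most two spanned by a single strongly connected component of the preference graph.

## 1. Introduction

### 1.1 The model

Consider a finite game with pure profiles $S=\prod_iS_i$ and mixed profiles $\Delta=\prod_i\Delta(S_i)$. Put $d=\dim\Delta$ and $u_{i\alpha}(x)=u_i(\alpha,x_{-i})$. Exponential learning with noisy payoffs [15] is the process

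$$dU_{i\alpha}=u_{i\alpha}(X)\,dt+(\sigma(X)\,dW)_{i\alpha},\qquad X_{i\alpha}=\frac{e^{U_{i\alpha}}}{\sum_\beta e^{U_{i\beta}}},\tag{1}$$

where $W$ is a standard Brownian motion. If $X_0$ is on the boundary of $\Delta$, the strategies outside its support are deleted. Player-specific learning rates can be absorbed into $u$ and $\sigma$.

We assume that $\sigma$ is smooth on $\Delta$ and that $\Sigma=\sigma\sigma^{\mathsf T}$ satisfies:

- **(N1)** $\Sigma(x)$ is positive definite for every $x\in\Delta$.
- **(N2)** For all players $i,j$, the block $\Sigma_{ij}(x)$ depends on neither $x_i$ nor $x_j$.

This covers every constant nondegenerate covariance, with arbitrary size and correlations. It also covers the model of [15] with smooth nonvanishing coefficients $\eta_{i\alpha}(x_{-i})$.

The *preference graph* on $S$ has an arc $a\to a'$ when $a'$ is a unilateral deviation from $a$ that does not lower the deviator's payoff. A set $H\subseteq S$ is *closed* (under better replies) if no arc leaves it. A *component* is a strongly connected component, and a *sink equilibrium* is a closed component. The strict equilibria are exactly the closed singletons.

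A *subgame* is a nonempty product set $F=\prod_iF_i$. It spans a face $\Delta(F)$ of dimension $\dim F=\sum_i(|F_i|-1)$. For $H\subseteq S$, define

$$\Delta(H)=\bigcup_{F\subseteq H}\Delta(F),\qquad \Delta_2(H)=\bigcup_{F\subseteq H,\ \dim F\le2}\Delta(F),$$

where the unions are over subgames. The set $\Delta(H)$ is known as the *content* or *span* of $H$.

A nonempty compact set $A\subseteq\Delta$ is *stable* (short for stochastically asymptotically stable) if, for every neighbourhood $\mathcal O$ of $A$ and every $\varepsilon>0$, all $x$ sufficiently close to $A$ satisfy

$$\mathbb P_x\big(X_t\in\mathcal O\text{ for all }t\ge 0,\ \operatorname{dist}(X_t,A)\to0\big)\ge1-\varepsilon .$$

### 1.2 Previous results

Mertikopoulos and Moustakas [15, Theorem 6.1] proved that strict equilibria are stable. Bravo and Mertikopoulos [7] extended this to other regularizers. The strongest stochastic result I know is due to Cauvin, Legacci and Mertikopoulos [8]: the face spanned by a **subgame** is stable if and only if the subgame is closed. Its deterministic and discrete-time counterparts are in [17] and [6]. The paper [8] also shows that each player returns near a pure strategy infinitely often, and that the only possible limits of play are pure equilibria.

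Sink equilibria need not be subgames. For the noiseless replicator dynamics, Papadimitriou and Piliouras [16] and Biggar and Shames [4] conjectured that they correspond one-to-one to minimal attractors. Biggar and Papadimitriou [2] disproved this, and showed that the content of a sink equilibrium can be unstable. Abbadi, Laraki and Mertikopoulos [1] gave a further example of instability.

Deterministic stability of $\Delta(H)$ is known under extra hypotheses: zero-sum games [5], pseudoconvexity [2], sink cycles [3], and resilience to aggregate deviations [1]. A different noisy dynamic is studied in [10].

### 1.3 New results

Under (N1) and (N2), no hypothesis on $H$ beyond closedness is needed, and the game need not be generic.

**Theorem 1 (stability).** *Let $H$ be nonempty and closed, and let $A=\Delta(H)$ or $A=\Delta_2(H)$. There are $\gamma>0$ and $C<\infty$ such that, whenever $R\ge1$ and $\operatorname{dist}(x,A)\le e^{-R}$,*

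$$\mathbb P_x\Big(\operatorname{dist}(X_t,A)\le e^{-(R+t)^\gamma}\text{ for all }t\ge0\Big)\ge1-CR^{-\gamma}.$$

**Theorem 2 (classification).** *For nonempty $H\subseteq S$, the set $\Delta(H)$ is stable if and only if $H$ is closed. The map $A\mapsto A\cap S$ is a bijection from minimal stable sets to sink equilibria. The minimal stable set corresponding to $H$ lies in $\Delta_2(H)$ and contains every edge of $\Delta$ with both ends in $H$.*

**Theorem 3 (global behaviour).** *Let $X_0$ be any interior point of $\Delta$.*

1. *Almost surely there is a component $\mathcal C$ with $\operatorname{dist}(X_t,\Delta_2(\mathcal C))\to0$.*
2. *Every sink equilibrium occurs as $\mathcal C$ with positive probability. Almost surely, if $\mathcal C$ is a singleton, it is a strict equilibrium.*
3. *For $T\ge2$, $\ \mathbb E\int_0^T\operatorname{dist}(X_t,S)\,dt\le C\sqrt{T\log T}$.*

In particular, in every ordinal potential game without payoff ties, play converges almost surely to a strict equilibrium. Section 7 of [15] asks whether $X$ is recurrent in games with only mixed equilibria. Under our assumptions, Theorem 3 shows that it is never recurrent in the interior when $d\ge3$.

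**Scope.** Some nondegeneracy is necessary, because Theorems 1 and 2 fail for $\sigma=0$ [1, 2]. The earlier results for subgames do not need (N2), and I do not know whether Theorem 1 holds without it. Section 6 removes (N2) from the statement about potential games.

**Method.** In score coordinates the process preserves Lebesgue measure, as is classical in the noiseless case [9, 11]. Together with Sobolev's inequality, this rules out late visits to the middle of any face of dimension at least three. The main remaining obstacle is a $2\times2$ coordination subgame with three vertices in $H$, which gives a "local source" in the sense of [2]. A time-reversal argument shows that play approaches its saddle only $O(\log T)$ times in expectation by time $T$. Each approach has a polynomially small chance of reaching the saddle.

## 2. Score space

Let $E=\prod_i(\mathbb R^{S_i}/\mathbb R\mathbf 1)\cong\mathbb R^d$, with norm $\|y\|=\max_{i,\alpha,\beta}|y_{i\alpha}-y_{i\beta}|$. The image $Y$ of $U$ in $E$ satisfies

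$$dY=b(Y)\,dt+dM,$$

where $M$ is a martingale and $\|b\|\le B$ for a constant $B$. This diffusion is uniformly elliptic, and its coefficients are bounded with bounded derivatives. It is therefore strong Feller, with a positive transition density $P_t(y,w)$.

Player $i$'s drift does not depend on $y_i$. Using (N2), and writing $\Sigma$ also for the covariance on $E$, the generator is

$$\mathcal L=\tfrac12\operatorname{div}(\Sigma\nabla)+b\cdot\nabla,\qquad\operatorname{div}b=0 .$$

Its adjoint is obtained by replacing $b$ with $-b$. We call the corresponding diffusion the *dual process* and write $\mathbb P^*$ for its law. We also have the energy identity

$$-\int f\,\mathcal Lf=\mathcal E(f):=\tfrac12\int\langle\nabla f,\Sigma\nabla f\rangle\ge c\|\nabla f\|_2^2 .$$

We use three standard consequences. They also hold for the score process of any subgame $F$, with $\dim F$ in place of $d$.

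**Time reversal.** For every nonnegative path functional $\Psi$,

$$\int\mathbb E_y\Psi\big((Y_r)_{r\le t}\big)\,dy=\int\mathbb E_y^*\Psi\big((Y_{t-r})_{r\le t}\big)\,dy.\tag{2}$$

**Nash's bound** [13]. Its proof uses only the energy identity and the invariance of Lebesgue measure, and gives

$$P_t(y,w)\le Ct^{-d/2}\qquad(t>0).\tag{3}$$

**Feynman–Kac bound** (cf. [12, Appendix 1]). Suppose $V$ is bounded and $\int Vf^2\le\mathcal E(f)+\Lambda\|f\|_2^2$ for all $f$ in the Sobolev space $H^1$. Then $\psi_t(y)=\mathbb E_y[e^{\int_0^tV(Y_r)dr}\psi(Y_t)]$ satisfies

$$\|\psi_t\|_2\le e^{\Lambda t}\|\psi\|_2.\tag{4}$$

Indeed, $\frac12\frac d{dt}\|\psi_t\|_2^2=-\mathcal E(\psi_t)+\int V\psi_t^2$.

**Gaps and depth.** The *gap* of a strategy is $g_{i\alpha}(y)=\max_\beta y_{i\beta}-y_{i\alpha}$. For $K\geq0$, define the subgame

$$F_K(y)=\prod_i\{\alpha:g_{i\alpha}(y)\le K\}.$$

For a nonempty union of faces $A$, define the *depth*

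$$D_A(y)=\min\{K\ge0:\Delta(F_K(y))\not\subseteq A\},$$

with $D_\Delta=\infty$. Equivalently, $D_A(y)$ is the maximum, over faces $\Delta(G)\subseteq A$, of the smallest gap of a strategy outside $G$. Gaps and depths are 1-Lipschitz. The mixed profile $x$ corresponding to $y$ has $e^{-g_{i\alpha}}/|S_i|\le x_{i\alpha}\le e^{-g_{i\alpha}}$, so

$$\operatorname{dist}(x,A)\asymp e^{-D_A(y)}.\tag{5}$$

**Conventions.** The parameter $T$ is large. Constants $c,C>0$ and all asymptotic estimates are uniform in the starting point. A quantity is *negligible*, written "negl.", if it is $O(T^{-n})$ for every $n$. A path is *regular* if

$$\|M_t-M_r\|\le(\log T)\sqrt{1+|t-r|}\qquad\text{for all }r,t\in[0,4T].\tag{6}$$

By the exponential martingale inequality and a union bound over pairs of unit intervals, irregular paths have probability at most $CT^2e^{-c\log^2T}$, which is negligible. The same holds for dual processes and for subgames.

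## 3. Three lemmas

**Lemma 4 (occupation times).** *Let $\pi:E\to\mathbb R^k$ be linear and onto. Let $\nu\ge1$ satisfy $\theta:=k/(2\nu)\le1$ and $(k,\nu)\ne(2,1)$. Then, for every measurable $f:\mathbb R^k\to[0,1]$,*

$$\mathbb E_y\int_1^Tf(\pi Y_t)\,dt\le C\|f\|_\nu\,T^{1-\theta}(\log T)^\theta .$$

*Proof.* We may assume $0<\|f\|_\nu<\infty$. Put $\Lambda=(\log T)/T$. For $g\in H^1(\mathbb R^k)$, the Hölder and Gagliardo–Nirenberg–Sobolev inequalities [14] give

$$\int fg^2\le C\|f\|_\nu\|\nabla g\|_2^{2\theta}\|g\|_2^{2-2\theta}\le C\|f\|_\nu\Lambda^{\theta-1}\big(\|\nabla g\|_2^2+\Lambda\|g\|_2^2\big).$$

Apply this on parallel $k$-dimensional slices of $E$ and integrate. For small $c$, the function $V=c\Lambda^{1-\theta}(f\circ\pi)/\|f\|_\nu$ then satisfies the hypothesis of (4).

Take $\psi(w)=e^{-\|w-y\|/T}$. By the Markov property at time 1, (3) and (4),

$$\mathbb E_y\exp\Big(\int_1^TV(Y_t)\,dt-\frac{\|Y_T-y\|}T\Big)\le\|P_1(y,\cdot)\|_2\,e^{\Lambda T}\|\psi\|_2\le CT^{1+d/2}.$$

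Since $\mathbb E_y\|Y_T-y\|\le CT$, Jensen's inequality gives $\mathbb E_y\int_1^TV(Y_t)\,dt\le C\log T$. This is the claim. ∎

The next lemma says that a path avoiding a set rarely visits points from which the dual process is likely to hit that set.

**Lemma 5 (counting by time reversal).** *Let $\tau$ be the hitting time of a topologically closed subset of $E$. Let $h\ge1$ and $\varphi(y)=\mathbb P^*_y(\tau\le h)$. If $t_j=t_0+jh$, $t_0\ge1$ and $t_n\le4T$, then*

$$\mathbb E_y\sum_{j=1}^n\varphi(Y_{t_j})\mathbf 1_{\{\tau>t_j\}}\le C\log T .$$

*Proof.* Regular paths stay in a ball $\mathcal B$ of radius $CT$ about $y$ until time $4T$. For $1\le l\le n$, use (3) at time $t_0$ and then (2):

$$\mathbb E_y\Big[e^{\sum_{j=1}^l\varphi(Y_{t_j})};\ \tau>t_l,\ Y_{t_l}\in\mathcal B\Big]\le C\int_{\mathcal B}\mathbb E_w^*\Big[e^{\sum_{j=0}^{l-1}\varphi(Y_{jh})};\ \tau>lh\Big]dw .$$

The last expectation is at most 1, by the Markov property and the inequality $e^\varphi(1-\varphi)\le1$. So the right side is at most $CT^d$.

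Markov's inequality and a union bound over $l$ show that the sum in the lemma exceeds $(d+3)\log T$ with probability $O(T^{-2})$. It never exceeds $4T$. ∎

**Lemma 6 (one-sided fluctuations).** *Let $N$ be a continuous real martingale with $N_0=0$ and $c_0\le d\langle N\rangle/dt\le1/c_0$. For $\lambda\ge2$, put*

$$G_r=\{N_t\ge\lambda\sqrt r\ \text{ for all }t\in[r/\lambda,\lambda r]\}.$$

*There are $c,C,\kappa>0$, depending only on $c_0$ and $\lambda$, such that $\mathbb P(G_r)\ge c$ for all $r>0$. Moreover, for $0<r_0\le r_1$, some $G_r$ with $r\in[r_0,r_1]$ occurs with probability at least $1-C(r_0/r_1)^\kappa$.*

*Proof.* After a time change, and after replacing $\lambda$ by $\lambda/c_0$, we may assume that $N$ is a Brownian motion. The first claim follows by scaling.

Put $t_j=r_0\lambda^{3j}$ and $\xi_j=N_{t_j}/\sqrt{t_j}$. Let $n$ be maximal with $t_n\le r_1$. The variables $\zeta_0=\xi_0$ and $\zeta_j=\xi_j-\lambda^{-3/2}\xi_{j-1}$ are independent centred Gaussians of variance at most 1, and $\sum_{j<n}|\xi_j|\le2\sum_{j<n}|\zeta_j|$. By Chernoff's bound there is a constant $\Lambda$ such that, except with probability $e^{-n}$, at least $n/2$ indices $j<n$ have $|\xi_j|\le\Lambda$.

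The event $G_{\lambda^2t_j}$ is determined by time $t_{j+1}$. On $\{|\xi_j|\le\Lambda\}$, its conditional probability given the path up to time $t_j$ is at least a constant $\varepsilon>0$. Hence all these events fail with probability at most $e^{-n}+(1-\varepsilon)^{n/2}$. ∎

## 4. The main estimate

Fix a large constant $m\ge\max(18,2d+2)$. One further lower bound on $m$ appears in Case 2 below. Define scales $K_1<\dots<K_{d+1}$ by

$$K_{d+1}=T,\qquad K_{j+1}=K_j^{3m}.$$

Each is a positive power of $T$. For a subgame $F$ of dimension $k\ge1$, put

$$\Gamma_F=\{y:F_{K_k}(y)=F_{K_{k+1}}(y)=F\}.$$

We use the following pigeonhole fact, for $1\le j\le d$:

$$\dim F_{K_j}(y)\ge j\quad\Longrightarrow\quad y\in\Gamma_F\text{ for some }F\supseteq F_{K_j}(y).\tag{7}$$

To see it, take the largest $k\in[j,d]$ with $\dim F_{K_k}(y)\ge k$. Then $\dim F_{K_{k+1}}(y)\le k$, so the two subgames coincide.

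For a closed set $H\ne\emptyset,S$, write $D=D_{\Delta(H)}$ and

$$\tau=\inf\{t:D(Y_t)\le C_0\}.$$

The constant $C_0\ge1$ is chosen as follows. Let $2\delta$ be the smallest nonzero absolute payoff change caused by a unilateral deviation. Take $C_0$ so large that, if $x$ gives probability at most $e^{-C_0}$ to each strategy outside a subgame, then conditioning $x$ on that subgame changes each difference $u_{i\alpha}(x)-u_{i\beta}(x)$ by at most $\delta$.

**Proposition 7.** *There is $c>0$ such that the following hold for all large $T$ and all $y\in E$.*

*(a) If $\dim F\ge3$, then $\int_T^{3T}\mathbb P_y(Y_t\in\Gamma_F)\,dt\le T^{-c}$.*

*(b) If $\dim F\in\{1,2\}$ and $F$ meets both $H$ and $S\setminus H$, then $\int_T^{3T}\mathbb P_y(Y_t\in\Gamma_F,\ \tau>t)\,dt\le T^{-c}$.*

### 4.1 Localization

Fix $F$ and write

$$k=\dim F,\qquad K=K_k,\qquad s=K^m,\qquad L=K_{k+1}=s^3 .$$

Let $\pi:E\to\mathbb R^k$ restrict scores to the strategies in $F$. Let $\mathcal U(\ell)$ be the set where every strategy outside $F$ has gap at least $\ell$.

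If $Y_t\in\Gamma_F$, then $\|\pi Y_t\|\le K$ and $Y_t\in\mathcal U(L)$. A regular path moves by $O(s)=o(L)$ in time $O(s)$, so it then lies in $\mathcal U(L/2)$ throughout $[t-s,t]$.

For $y\in\mathcal U(L/2)$, let $Z^F$ be the score process of the subgame $F$, started at $\pi y$ and driven by the same $W$. Then

$$\mathbb P_y\Big(\sup_{r\le s}\|\pi Y_r-Z^F_r\|>1\Big)\text{ is negligible.}\tag{8}$$

Indeed, while $Y\in\mathcal U(L/4)$, the process $\pi Y$ solves the Lipschitz equation of $Z^F$ with errors $O(e^{-L/4})$ in the coefficients. Gronwall's inequality bounds the expected squared supremum, stopped on leaving $\mathcal U(L/4)$, by $Ce^{Cs^2-L/2}$. Regular paths do not leave that set by time $s$.

### 4.2 Proof of (a)

Put $f(z)=\mathbb P_z(\|Z_s^F\|\le2K)$. By (8) and the Markov property,

$$\mathbb P_y(Y_t\in\Gamma_F)\le\mathbb E_yf(\pi Y_{t-s})+\text{negl.}$$

For the subgame, (2) gives $\|f\|_1\le CK^k$ and (3) gives $\|f\|_\infty\le CK^ks^{-k/2}$. Therefore

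$$\|f\|_{k/2}\le CK^ks^{1-k/2}\le CK^{d-m/2}\le C/K .$$

Lemma 4 with $\nu=k/2$ bounds the integral in (a) by $C(\log T)/K$. ∎

### 4.3 Proof of (b)

The face $\Delta(F)$ is an edge, a triangle or a square. Call $F$ a *corner* if it is a square with exactly three vertices in $H$.

#### Case 1: $F$ is not a corner

Then $H\cap F$ is either a subgame or a pair of opposite vertices of a square. We show that no regular path has $Y_t\in\Gamma_F$ and $\tau>t$.

On such a path, $F_{C_0}(Y_r)\subseteq H\cap F$ for all $r\in[t-s,t]$. If $H\cap F$ is a subgame, call it $G$. Otherwise $F_{C_0}(Y_r)$ is a single vertex, which by continuity does not depend on $r$; call that vertex $G$. In both cases, every unilateral deviation from $G$ into $F\setminus G$ leaves $H$, so it loses at least $2\delta$.

Choose $i$ and $\beta\in F_i\setminus G_i$. Let $\alpha\in G_i$ be a highest-scoring strategy of player $i$ at time $t-s$. Then $Y_{i\alpha}-Y_{i\beta}$ is nonnegative at time $t-s$ and has drift at least $\delta$ on $[t-s,t]$. At time $t$ it is at least $\delta s-o(s)>K$. This contradicts $Y_t\in\Gamma_F$.

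#### Coordinates at a corner

Label the two active players $1,2$ and their strategies $0,1$, with $(1,1)\notin H$. Then $\pi y=(z_1,z_2)$, where $z_j=y_{j1}-y_{j0}$. The subgame has drift $(\beta_1(z_2),\beta_2(z_1))$, with

$$\beta_j(r)=\frac{p_j-q_je^r}{1+e^r}.$$

Here $p_j$ is player $j$'s gain on deviating from $(0,0)$, and $q_j$ is her gain on deviating from $(1,1)$. Closedness of $H$ gives $q_1,q_2>0$. On $\mathcal U(L/4)$,

$$D(y)\le C_0\iff z_1\ge-C_0\text{ and }z_2\ge-C_0.\tag{9}$$

#### Case 2: a corner with $\min(p_1,p_2)\le0$

Say $p_1\le0$. Let $\tau'$ be the time at which $Z^F$ hits $[0,\infty)^2$, and put

$$f(z)=\mathbb P_z(\|Z^F_s\|\le2K,\ \tau'>s).$$

By (8) and (9),

$$\mathbb P_y(Y_t\in\Gamma_F,\ \tau>t)\le\mathbb E_yf(\pi Y_{t-s})+\text{negl.}$$

By (2), $\|f\|_1=\int_{\|w\|\le2K}\mathbb P_w^*(\tau'>s)\,dw$.

Let $(Z_1,Z_2)$ be the dual subgame process started at such a $w$, and let $N$ be the martingale part of $Z_1$. Since $-\beta_1\ge0$, we have $Z_1(t)\ge-2K+N_t$. Choose $\lambda\ge3$ with $(\lambda-1)q_2/2\ge B+1$.

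Suppose the event $G_r$ of Lemma 6 occurs for some $r\in[K^2,s/\lambda]$. Then $Z_1\ge K$ on $[r,\lambda r]$, so $Z_2$ has drift at least $q_2/2$ there. On a regular path,

$$Z_2(\lambda r)\ge-2K-Br+(\lambda-1)rq_2/2-o(r)>0,$$

and hence $\tau'\le s$. Lemma 6 now gives $\|f\|_1\le CK^2(K^2/s)^\kappa$, where $\kappa$ does not depend on $m$.

We require $m\ge2+3/\kappa$ for each of the finitely many corners. Then $\|f\|_1\le C/K$. Since $0\le f\le1$, Lemma 4 with $k=2$ and $\nu>1$ bounds the integral in (b) by

$$C\,(T^{\nu-1}/K)^{1/\nu}\log T .$$

This is at most $T^{-c}$ when $\nu$ is close enough to 1.

#### Case 3: a corner with $p_1,p_2>0$

Write $Z=\pi Y$, $p=(p_1,p_2)$ and $\rho=\sqrt s$. Note that $K\le\rho^{1/9}$. Define the *approach region*

$$J=\{y\in\mathcal U(L/2):\|\pi y+\rho p\|\le\rho^{2/3}\}.$$

All path segments considered below are regular and stay in $\mathcal U(L/4)$. There, up to an error $O(e^{-K})$, the drift of $Z_1$ is $p_1$ when $Z_2\le-K$ and $-q_1$ when $Z_2\ge K$. The symmetric statement holds for $Z_2$. These errors integrate to $o(1)$.

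Put $\Phi(z)=\max(z_1,z_2)$. Before $\tau$, the smaller coordinate is below $-C_0$ by (9), so the larger one has drift at least $\delta$. On segments before $\tau$, Tanaka's formula therefore gives

$$\Phi(Z_t)-\Phi(Z_r)\ge\delta(t-r)+N_t-N_r\qquad(r\le t),\tag{10}$$

where $dN=\mathbf 1_{\{Z_1\ge Z_2\}}d(\pi M)_1+\mathbf 1_{\{Z_1<Z_2\}}d(\pi M)_2$. We add the bound (6) for $N$ to the definition of regularity. This excludes only a negligible event.

**Step 1: a visit to $\Gamma_F$ is preceded by a visit to $J$.** Suppose the path is regular, $Y_t\in\Gamma_F$ and $\tau>t$. Since $\Phi(Z_t)\le K$, (10) gives $\Phi(Z_r)\le-K$ for $r\in[t-\rho,t-CK]$. The drift on that interval is $p$, so

$$Z_{t-\rho}=-\rho p+O(K+\sqrt\rho\log T).$$

Thus $Y_{t-\rho}\in J$. From any point of $J$, (8) and (3) bound the probability of $\|Z_\rho\|\le K$ by $CK^2/\rho$. Hence

$$\mathbb P_y(Y_t\in\Gamma_F,\ \tau>t)\le\frac{CK^2}\rho\,\mathbb P_y(Y_{t-\rho}\in J,\ \tau>t-\rho)+\text{negl.}\tag{11}$$

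**Step 2: a visit to $J$ is detected by Lemma 5.** Put $\varphi(y)=\mathbb P_y^*(\tau\le3s)$. We claim that

$$\mathbb E_y[\varphi(Y_r);\ \tau>r]\ge c\qquad(y\in J,\ s\le r\le2s).\tag{12}$$

Let $\omega(z)=p_2z_1-p_1z_2$, so that $\omega(p)=0$. By exchanging the two players, we may assume $\omega(\pi y)\ge0$. Put $v=(p_1,-q_2)$.

*The forward path.* By Lemma 6 and Chebyshev's inequality, for a large constant $C$ the following event has probability at least $c$: the path is regular, $\omega(\pi M_t)\ge\sqrt\rho$ on $[\rho/2,2\rho]$, and $\|M_r\|\le C\rho$. We work on this event.

Let $\theta$ be the first time that $\Phi(Z)=-K$. Until then, $Z_t=\pi y+tp+\pi M_t+o(1)$. Hence $\theta\in[\rho/2,2\rho]$ and $\omega(Z_\theta)\ge\sqrt\rho-1$. Since $Z_1(\theta)<0$, this forces $Z_2(\theta)\le-c\sqrt\rho$, and therefore $Z_1(\theta)=-K$.

As long as $Z_2\le-K$, the coordinate $Z_1$ keeps drift $p_1$. So $Z_1\geq K$ from time $\theta+3K/p_1$ on, and from then on $Z_2$ has drift $-q_2$. It follows that

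$$Z_2\le Z_2(\theta)+O(K)<-2K,$$

so by continuity the condition $Z_2\le-K$ persists until time $r$. Thus $\tau>r$, and the drift is $v$ on $[3\rho,r]$. Consequently

$$Y_r\in\mathcal U(L/3),\qquad\|\pi Y_r-rv\|\le C\rho.\tag{13}$$

*The dual path.* Start the dual process at any point $y'$ satisfying the conditions on $Y_r$ in (13). Let $\ell(z)=q_2z_1+p_1z_2$. Then $\ell(v)=0$ and $|\ell(\pi y')|\le C\rho$. Since $\rho=\sqrt s$, Lemma 6 shows that with probability at least $c$ the dual path is regular and

$$\ell(\pi y'+\pi M_t)\ge2\rho\qquad\text{for }t\in[s/2,3s].$$

We work on this event. Let $\theta'$ be the first time that $Z_1=K$ or $Z_2=-K$. Until then,

$$Z_t=\pi y'-tv+\pi M_t+o(1)=(r-t)v+O(\rho\log T).$$

Hence $\theta'\in[s/2,5s/2]$ and $\ell(Z_{\theta'})\ge\rho$. Since $Z_2(\theta')<0$, we get $Z_1(\theta')\ge\rho/q_2$, and therefore $Z_2(\theta')=-K$.

During the next $2K/q_2$ time units, $Z_1$ stays above $K$. So $Z_2$ has dual drift $q_2$ and becomes positive. By (9), $\tau\le3s$. Thus $\varphi(y')\ge c$, which proves (12).

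**Step 3: counting visits.** Cover $[T-\rho,3T]$ by intervals $I_n=[ns,(n+1)s]$. Let $V_n$ be the event that $Y$ visits $J$ during $I_n$ and before $\tau$. The strong Markov property at the first such visit, together with (12), gives

$$\mathbb P_y(V_n)\le C\,\mathbb E_y\big[\varphi(Y_{(n+2)s});\ \tau>(n+2)s\big].$$

Apply Lemma 5 with $h=3s$ to each residue class of $n$ modulo 3. This yields

$$\sum_n\mathbb P_y(V_n)\le C\log T .$$

On $J$, the function $\Phi\circ\pi$ varies by at most $2\rho^{2/3}$. By (10), a regular path therefore spends time at most $C\rho^{2/3}$ in $J$ during $I_n$ and before $\tau$. Integrating (11),

$$\int_T^{3T}\mathbb P_y(Y_t\in\Gamma_F,\ \tau>t)\,dt\le CK^2\rho^{-1/3}\log T\le C\rho^{-1/9}\log T .$$

This completes the proof of Proposition 7. ∎

## 5. Proofs of the theorems

### Proof of Theorem 1

Write $D'=D_{\Delta_2(S)}$, so that $D_{\Delta_2(H)}=\min(D,D')$. If $H=S$, ignore all statements about $D$ and $\tau$. If $d\le2$, ignore those about $D'$. We first show that, for every $y$,

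$$\mathbb P_y\big(\exists\,t\in[2T,3T]:D'(Y_t)\le K_1/2\big)\le CT^{-c},\tag{14}$$

$$\mathbb P_y\big(\exists\,t\in[2T,3T]:t\le\tau,\ D(Y_t)\le K_1/2\big)\le CT^{-c}.\tag{15}$$

On a regular path in the event of (14), we have $\dim F_{K_1}(Y_r)\ge3$ for all $r\in[t-1,t)$. By (7) with $j=3$, the path spends at least unit time in the sets covered by Proposition 7(a).

On a regular path in the event of (15), we have $r<\tau$ and $C_0<D(Y_r)\le K_1$ for all $r\in[t-1,t)$. So $F_{K_1}(Y_r)$ meets both $H$ and its complement. By (7) with $j=1$, the path spends at least unit time before $\tau$ in the sets covered by Proposition 7(a) or (b).

Markov's inequality now gives (14) and (15).

Let $x$ be interior with $\operatorname{dist}(x,A)\le e^{-R}$. We may assume that $R$ is large. By (5), $D_A(Y_0)\ge R-C$. Take $T_0=c'R$ with $c'$ small. Except with negligible probability, $D_A(Y_t)\ge R/2$ for $t\le2T_0$, and in particular $\tau>2T_0$.

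Sum (14) and (15) over $T=(3/2)^jT_0$, $j\ge0$. With probability at least $1-CR^{-c}$, none of these events occurs. In that case $\tau=\infty$, because a finite $\tau>2T_0$ would itself satisfy the condition in (15) for some $j$. Also $D_A(Y_t)\ge ct^{\gamma_1}$ for all $t\ge2T_0$, where $\gamma_1=(3m)^{-d}$. By (5), the theorem follows for small enough $\gamma$.

If $x$ is on the boundary, let $F$ be its support. The subgame $F$ satisfies (N1) and (N2), and $H\cap F$ is closed in it. For $x$ close to $A$, the set $H\cap F$ is nonempty and $\operatorname{dist}(x,A\cap\Delta(F))\asymp\operatorname{dist}(x,A)$. So the interior case applies to $F$. There are finitely many subgames, so the constants can be chosen uniformly. ∎

### Proof of Theorem 2

Let $A$ be stable. If $x\in A$, the definition gives $\mathbb P_x(X_1\in A)=1$. The law of $X_1$ has full support in the smallest face containing $x$. Hence $A$ is a union of faces. In particular, $A\cap S\ne\emptyset$, and there are only finitely many stable sets.

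Suppose $a\in A\cap S$ and $a\to a'$. On the edge $[a,a']$, the log-odds of $a'$ against $a$ is a Brownian motion with nonnegative drift. Started arbitrarily near $a$, it almost surely visits every interior point of the edge farther from $a$. Stability forces the whole edge into $A$. Thus $A\cap S$ is closed, as in the necessity results of [1, 8]. With Theorem 1, this proves the first assertion.

A nonempty intersection of two stable sets $A,A'$ is stable. Indeed, by compactness every neighbourhood of $A\cap A'$ contains the intersection of a neighbourhood of $A$ and a neighbourhood of $A'$.

For a sink equilibrium $H$, let $A_H$ be the intersection of all stable sets containing $H$. It is stable, and Theorem 1 gives $A_H\subseteq\Delta_2(H)$. Hence $A_H\cap S=H$, and $A_H$ contains every edge with both ends in $H$.

The vertices of any stable subset of $A_H$ form a nonempty closed subset of $H$, which must be all of $H$. So $A_H$ is minimal. Conversely, every stable set contains some sink equilibrium $H$, and therefore contains $A_H$. ∎

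### Proof of Theorem 3

We need a steering estimate that uses only (N1). There is a constant $C_1$ such that

$$\inf_y\mathbb P_y(\|Y_1-y-v\|\le C_1)>0\qquad\text{for every }v\in E.\tag{16}$$

To prove it, add the constant drift $v$ on $[0,1]$ by Girsanov's theorem. Under the new measure the event has probability at least $1/2$, by Chebyshev's inequality, with $C_1$ independent of $v$ and $y$. The density has second moment bounded uniformly in $y$. The Cauchy–Schwarz inequality gives (16).

**Part 1.** Write $x(H)=\sum_{a\in H}\prod_ix_{ia_i}$, so that $\Delta(H)=\{x:x(H)=1\}$. For a nonempty closed set $H$, put $h(y)=\mathbb P_y(X_t(H)\to1)$.

If $x(H)\ge\varepsilon$, then some $a\in H$ lies in $F_K(y)$, where $K=\log(|S|/\varepsilon)$. Apply (16) with a vector $v$ that adds a large constant to the score of each $a_i$, and then apply Theorem 1. This gives $h(y)\ge c(\varepsilon)>0$.

The function $h$ is continuous by the strong Feller property. So $h(Y_t)$ is a continuous martingale, and by Lévy's zero–one law it converges to the indicator of $\{X_t(H)\to1\}$. Off this event $h(Y_t)\to0$, which forces $X_t(H)\to0$. Thus, almost surely, $X_t(H)$ tends to 0 or 1 for every closed $H$.

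For a component $\mathcal C$, let $H$ be the set of profiles reachable from it. Both $H$ and $H\setminus\mathcal C$ are closed, so $X_t(\mathcal C)$ also tends to 0 or 1. These limits sum to 1, so exactly one component has limit 1.

By (14) and the Borel–Cantelli lemma, $\operatorname{dist}(X_t,\Delta_2(S))\to0$ almost surely. Since $\Delta(\mathcal C)\cap\Delta_2(S)=\Delta_2(\mathcal C)$, Part 1 follows by compactness.

**Part 2.** The first claim follows from (16) and Theorem 1.

If $\mathcal C=\{a\}$, no deviation from $a$ is a tie, because a tie gives arcs in both directions. If $\beta$ were a strictly better reply for player $i$, then $X_t\to a$ and $M_t/t\to0$ would give $Y_{i\beta}-Y_{ia_i}\to+\infty$, a contradiction. So $a$ is strict.

**Part 3.** We have $\operatorname{dist}(x,S)\le C\sum_i\sum_{\alpha\ne\beta}e^{-|y_{i\alpha}-y_{i\beta}|}$. Apply Lemma 4 to each term, with $k=\nu=1$ and $f(z)=e^{-|z|}$. ∎

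## 6. Sharpness and a complement

**Dimension two cannot be lowered.** In the $2\times2$ game with zero payoffs and constant noise, $Y$ is a planar Brownian motion. The limit set of $X$ is then the whole square. The expectation in Theorem 3(3) has order $\sqrt T$, so that bound is sharp up to the logarithm.

**The failure probability in Theorem 1 can be polynomial in $R$.** Suppose the noise is constant and $H$ has a corner with $p_1,p_2>0$, as in the first counterexample of [2]. Start in that face at $z=-Tp$, so that $R\asymp T$.

With probability at least $c/T$, the path is regular and $\|M_T\|\le1$. On this event,

$$z+tp+M_t=-(T-t)(p+o(1))\qquad\text{for }t\le t_1:=T-\log^3T .$$

Within distance 1 of this path the drift is $p+O(e^{-c\log^3T})$, so $Z_t$ follows the path up to $o(1)$. Hence $\|Z_{t_1}\|=O(\log^3T)$. The event in Theorem 1 therefore fails with probability at least $c/R$.

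**The component in Theorem 3 need not be a sink.** Consider the following game, with strategies $0,1,2$:

$$\begin{pmatrix}(1,-1)&(-1,1)&(-2,-\frac12)\\(-1,1)&(1,-1)&(-2,-\frac12)\\(-\frac12,-2)&(-\frac12,-2)&(0,0)\end{pmatrix}.$$

The component containing the cycle on $\{0,1\}^2$ is not a sink, because $(0,1)\to(2,1)\to(2,2)$ and $(2,2)$ is strict.

Put $w_i=Y_{i2}-\frac12(Y_{i0}+Y_{i1})$. Then $X_{i2}\le e^{w_i}$, and $w_i$ has drift at most $-1/4$ while the opponent gives strategy 2 probability at most $1/10$. If both $w_i$ start sufficiently negative, both tend to $-\infty$ with positive probability. This component is then selected.

Finally, global convergence in potential games holds for general smooth state-dependent noise.

**Proposition 8.** *Assume (N1) but not (N2). Suppose the preference graph is acyclic, as it is for an ordinal potential game without ties. Then from every interior point, $X_t$ converges almost surely to a strict equilibrium.*

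*Proof.* Let $h(y)$ be the probability of this event. By Lévy's zero–one law it suffices to show that $\inf h>0$. We prove that $h$ is bounded away from zero on $\{y:a\in F_K(y)\}$, for every $a\in S$ and every $K$. By acyclicity, we may assume inductively that this holds for all $a'$ with $a\to a'$.

Let $K'$ be a large constant. By (16), it suffices to treat starting points at which all strategies outside $a$ have gap at least $2K'$. Let $\theta$ be the first time one of these gaps equals $K'$. Before $\theta$, gaps of worse replies have drift at least $\delta$, and gaps of better replies have drift at most $-\delta$.

By the exponential martingale inequality, with probability at least $1/2$ every worse reply has gap at least $3K'/2+\delta t/2$ at all times $t\le\theta$. We work on this event. If $a$ has no better reply, then $a$ is strict and $X_t\to a$. Otherwise $\theta<\infty$ almost surely, and $F_{K'}(Y_\theta)$ contains some $a'$ with $a\to a'$. The induction hypothesis applies at time $\theta$. ∎
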